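\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ox}{O_\times}
\renewcommand{\Re}{\operatorname{Re}}

\title{Scalable optimized Schwarz methods of arbitrarily high order for complex diffusion on irregular decompositions with cross points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convergence rates of overlapping optimized Schwarz methods come from Fourier analysis on strips, while the methods are used on irregular decompositions with cross points. We construct a family of overlapping methods, with pairwise exchange and a coarse space of bounded dimension per subdomain, whose rates can be proved on such decompositions. For subdomain size $H$, overlap $\delta$, and transmission conditions with $m$ auxiliary fields, $O((H/\delta)^{1/(4m+3)})$ iterations reduce the error by a fixed factor, for any number of subdomains. With $m$ of order $\log(H/\delta)$, the count is $O(\log^3(H/\delta))$. The case $m=0$ is a Robin condition with a constant parameter, for which a relaxed stationary iteration has convergence factor $1-c(\delta/H)^{1/3}$. The results hold in any dimension, for bounded measurable coefficients, and both for the continuous problem and for finite elements. The subdomains need no faces or edges. The proof treats the overlap as a thick interface and replaces Fourier analysis by a smoothing formula for vector fields supported on thin sets.
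\end{abstract}

\section{Introduction}

Electromagnetic fields of low frequency diffuse through a conductor. Their computation, as in magnetotelluric imaging, leads to elliptic problems with a complex zeroth order term. We consider such problems in the form
\begin{equation}\label{pde}
-\nabla\cdot(\alpha\nabla u)+(\eta-i\varepsilon)u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The coefficients are real, bounded and measurable, the matrix $\alpha$ is symmetric and uniformly positive definite, and $\eta\ge0$. The cases $\eta=0$ and $\varepsilon=0$ are allowed.

Optimized Schwarz methods solve \eqref{pde} by exchanging Robin or higher order data between subdomains \cite{Lions,Gander}. For constant coefficients and strips with overlap $\delta$, Dolean, Gander and Kyriakis \cite{DGK} obtained convergence factors $1-O(\delta^\gamma)$, with $\gamma=\frac13$ for Robin conditions and $\gamma=\frac15$ or $\frac19$ for Ventcell and two-sided conditions. Their experiments go further. They show gains on METIS decompositions and with cross points, and a loss of scalability when the subdomains shrink. This raises the question whether rates of this kind can be guaranteed on general decompositions, independently of the number of subdomains.

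Without overlap, much is known for general geometries. Rates of order $h^{1/2}$ in the mesh size were proved in \cite{QinXu,Lui,Loisel}, coarse spaces were studied in \cite{Loisel,LNS,Claeys}, and cross points in \cite{GanderKwok,GanderSantugini}. Mesh independent rates are possible with nonlocal operators \cite{ClaeysParolin}; see \cite{Pechstein} for a unified account. With overlap, convergence was proved for particular configurations in \cite{Kimn}, for sufficiently uniform overlaps in \cite{LoiselSzyld}, and for rectangles with cross points, under hypotheses checked numerically, in \cite{Garay}. The two-level analysis in \cite{Dubois} concerns strips on a cylinder. Spectral bounds are available for symmetrized variants, see the survey \cite{Tour}. We know of no earlier proof of the optimized exponents on general overlapping decompositions, and hence of no counterpart to the condition number bound $O(H/\delta)$ for the classical two-level method \cite{DryjaWidlund}.

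We give such a counterpart here, for a whole hierarchy of transmission conditions. Theorem~\ref{thm:robin} treats Robin conditions. Theorem~\ref{thm:high} shows that $m$ auxiliary fields on the overlaps lower the exponent to $1/(4m+3)$, and that a polylogarithmic iteration count is attainable with sparse local problems. The geometric hypotheses are an extension property of the subdomains and bounds on the volume of the overlaps. For real coefficients on strips, the one-level Robin method is the classical one. Where three or more subdomains overlap, our exchange differs from that of optimized restricted additive Schwarz (ORAS), and we make no claim about ORAS.

Several ingredients are borrowed. The energy identity for a local solve followed by an isometric exchange goes back to \cite{Lions,Despres,CGJ}, and it is the one behind Peaceman--Rachford splitting \cite{LionsMercier}. Two unknowns per pair of neighbors are used in \cite{GanderSantugini,Pechstein}, and coarse corrections on such unknowns in \cite{Loisel}. Overlap was interpreted as a transmission operator in \cite{Patch}, and the sharing of energy on an overlap is familiar from the Arlequin method \cite{Arlequin}. Our higher order conditions are modeled on rational approximations of the square root \cite{IDK}. We also use de Rham's regularization \cite{deRham} and restarted averaging \cite{Restart}. What is new is the exact splitting of the overlapping Robin problems in Section~\ref{sec:osm}, and the estimates in Sections~\ref{sec:robin} and~\ref{sec:high}, which remove the jumps between subdomains without dividing the interface into faces, edges and vertices.

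\section{Optimized Schwarz methods for general decompositions}\label{sec:osm}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain contained in a slab of width one, and let $f\in L^2(\Omega)$. The space $S$ is either $H^1(\Omega)$ or, for polyhedral $\Omega$, a Lagrange finite element space of fixed degree on a shape regular simplicial mesh. We put $V:=S\cap H^1_0(\Omega)$ and denote by $u\in V$ the Galerkin solution of \eqref{pde}. We write $\|\cdot\|_Z$ for the norm of $L^2(Z)$ and omit the subscript for $Z=\R^d$.

\subsection{Decompositions}

Let $\Omega_1,\dots,\Omega_J$, $J\ge2$, be nonempty open sets with union $\Omega$, and let $\mu(x)$ be the number of them that contain $x$. Two indices $j\neq k$ are neighbors if $O_{jk}:=\Omega_j\cap\Omega_k$ is nonempty. Sums over pairs always run over neighbors. For $0<\delta<H\le1$, the overlap and the junction set are
\[
O:=\{\mu\ge2\},\qquad \Ox:=\{\mu\ge3\}\cup\{x\in O:\operatorname{dist}(x,\partial\Omega)<\delta\}.
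\]
We denote by $S_j$ and $V_j$ the closures in $H^1(\Omega_j)$ of the restrictions of $S$ and $V$, and by $S_{jk}$ the closure in $H^1(O_{jk})$ of the restrictions of $S$. The following assumptions involve one constant $C_0$.
\begin{itemize}
\item[(A1)] Each subdomain has at most $C_0$ neighbors. There are Lipschitz functions $\chi_j\ge0$ on $\Omega$ with $\sum_j\chi_j=1$, $\chi_j=0$ outside $\Omega_j$, and $|\nabla\chi_j|\le C_0/\delta$. In the discrete case the elements have diameter at most $\delta$, each $\Omega_j$ is the interior of a union of elements, and each element lies, together with all elements touching it, in one $\overline\Omega_j$.
\item[(A2)] We have $\operatorname{diam}\Omega_j\le C_0H$ and $|\Omega_j|\ge H^d/C_0$. For each $v\in S_j$ there are a constant $v^c$ and $\tilde v\in H^1(\R^d)$ with $\tilde v=v-v^c$ in $\Omega_j$ and
\[
\|\nabla\tilde v\|+H^{-1}\|\tilde v\|\le C_0\|\nabla v\|_{\Omega_j}.
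\]
\item[(A3)] $|O\cap B(x,r)|\le C_0\,\delta\, r^{d-1}$ for all $x\in\R^d$ and $\delta\le r\le2H$.
\item[(A4)] $|\Ox\cap B(x,r)|\le C_0\,\delta^2 r^{d-2}$ for all $x\in\R^d$ and $\delta\le r\le2H$.
\end{itemize}
Assumption (A1) allows an overlap of a single layer of elements on each side. Assumption (A2) holds for the uniform domains of Jones \cite{Jones}, a standard model for subdomains produced by mesh partitioners \cite{KRW}. Assumptions (A3) and (A4) say that, at resolution $\delta$, the interfaces have dimension at most $d-1$ and the junctions at most $d-2$. They allow staircase interfaces. We need (A4) only in Section~\ref{sec:high}.

The symbols $\lesssim$ and $\simeq$, and the constant $c>0$, depend only on $d$, $C_0$, the bounds on the coefficients, the Lipschitz character of $\Omega$, and the degree and shape regularity of the elements. Throughout, $H/\delta$ exceeds a sufficiently large constant of the same kind, and $L:=\log(H/\delta)\ge1$.

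The Robin terms are given by nonnegative measures $\nu_{jk}$ on $\overline O_{jk}$. We declare some unordered pairs \emph{active}, in such a way that for almost every $x$ the subdomains containing $x$ form a connected graph under the active pairs. For inactive pairs, $\nu_{jk}=0$. For active pairs we require a weight $\omega_{jk}=\omega_{kj}$ with values in $[1/C_0,C_0]$ such that, for all Lipschitz $v$,
\begin{equation}\label{nu}
\Big|\nu_{jk}(v)-\frac1\delta\int_{O_{jk}}\omega_{jk}v\Big|\le C_0\int_{O_{jk}}\big(|\nabla v|+H^{-1}|v|\big),
\qquad \nu_{jk}(v):=\int v\,d\nu_{jk}.
\end{equation}
There are two basic examples.
\begin{itemize}
\item On \emph{every} decomposition we may take all pairs active and $d\nu_{jk}=\delta^{-1}dx$. This spreads the Robin term across the overlap.
\item For strips, or a Cartesian array of boxes, enlarged by $\delta/2$, we may take the pairs sharing a face as active, and $\nu_{jk}$ as the surface measure on the face of $\Omega_j$ that bounds $O_{jk}$. Integration across the overlap gives \eqref{nu}. Here $\sum_k\nu_{jk}$ is the surface measure on $\partial\Omega_j\cap\Omega$, as in the usual Robin condition.
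\end{itemize}
Put $D_{jk}:=\frac12(\nu_{jk}-\nu_{kj})$. We apply \eqref{nu} to products and use Young's inequality and the smallness of $\delta/H$. For active pairs this gives, with all norms taken on $O_{jk}$,
\begin{align}
\nu_{jk}(|v|^2)+\delta\|\nabla v\|^2&\simeq\delta^{-1}\|v\|^2+\delta\|\nabla v\|^2,\label{equiv}\\
|D_{jk}(v\bar v')|&\lesssim\|v\|\|\nabla v'\|+\|\nabla v\|\|v'\|+H^{-1}\|v\|\|v'\|.\label{Dbound}
\end{align}
These forms and bounds extend to $S_{jk}$ by density.

\subsection{The algorithm}

For a parameter $p\in[H^{-1},\delta^{-1}]$ we define
\begin{align*}
A_j(v,v')&:=\int_{\Omega_j}\frac1\mu\big(\alpha\nabla v\cdot\nabla\bar v'+(\eta-i\varepsilon)v\bar v'\big)+p\sum_kD_{jk}(v\bar v'),\\
\Lambda_{jk}(v,v')&:=\int_{O_{jk}}\frac1\mu\big(\alpha\nabla v\cdot\nabla\bar v'+\eta v\bar v'\big)+\frac p2(\nu_{jk}+\nu_{kj})(v\bar v')+\Lambda'_{jk}(v,v').
\end{align*}
Here $\Lambda'_{jk}=\Lambda'_{kj}$ is a bounded nonnegative Hermitian form on $S_{jk}$, which is zero for Robin conditions. This splitting has three properties. The $A_j$ add up to the global form on functions in $V$. The $\Lambda_{jk}=\Lambda_{kj}$ are Hermitian and nonnegative. Finally, a point of $\Omega_j$ lies in $\mu-1$ of the sets $O_{jk}$, so that
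\begin{equation}\label{local}
\Big(A_j+\sum_k\Lambda_{jk}\Big)(v,v')=\int_{\Omega_j}\Big(\alpha\nabla v\cdot\nabla\bar v'+\big(\eta-\tfrac{i\varepsilon}{\mu}\big)v\bar v'\Big)+\sum_k\big(p\,\nu_{jk}(v\bar v')+\Lambda'_{jk}(v,v')\big).
\end{equation}
For $\Lambda'=0$ this is the Robin problem on the overlapping subdomain, except that the imaginary term is shared on the overlap. It is coercive on $V_j$, by \eqref{equiv} for one active pair and the Poincar\'e inequality contained in (A2).

Let $Y_{jk}=Y_{kj}$ be the Hilbert space obtained from $(S_{jk},\Lambda_{jk})$ by factoring out null vectors and completing. The unknowns are $g_{jk}\in Y_{jk}$, one for each ordered pair. One step computes $u_j\in V_j$ and new data from
\begin{equation}\label{osm}
\begin{aligned}
A_j(u_j,v)+\sum_k\Lambda_{jk}(u_j-g_{jk},v)&=\int_{\Omega_j}\mu^{-1}f\bar v\qquad\text{for all }v\in V_j,\\
g_{jk}^{\rm new}&=2u_k-g_{kj}\qquad\text{on }O_{jk}.
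\end{aligned}
\end{equation}

\begin{remark}\label{rem:classical}\rm
For strips, surface measures, $\varepsilon=0$ and $\Lambda'=0$, this is the classical overlapping optimized Schwarz method. Indeed, put $\mathcal R_{jk}(v):=\Lambda_{jk}(g_{jk},v)-\frac12\int_{O_{jk}}f\bar v$. By \eqref{local}, $u_j$ solves the Robin problem with source $f$ and data $\mathcal R_{jk}$, and
\[
\mathcal R_{jk}^{\rm new}(v)=\Big[\int_{O_{jk}}(\alpha\nabla u_k\cdot\nabla\bar v+\eta u_k\bar v-f\bar v)+p\,\nu_{kj}(u_k\bar v)-\mathcal R_{kj}(v)\Big]+p\,\nu_{jk}(u_k\bar v).
\]
For $v$ vanishing on $\partial\Omega$, the equation for $u_k$ shows that the bracket is the weak flux of $u_k$ through $\partial\Omega_j\cap\Omega_k$. Thus $\mathcal R^{\rm new}_{jk}$ is the Robin trace $\alpha\nabla u_k\cdot n_j+pu_k$.
\end{remark}

To write \eqref{osm} in substructured form, let $X:=\prod_jV_j$, with $\|U\|_X^2:=\sum_j\|u_j\|^2_{H^1(\Omega_j)}$ for $U=(u_j)$. Let $Y$ be the orthogonal sum of the $Y_{jk}$ over ordered pairs. We set
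\[
(tU)_{jk}:=u_j|_{O_{jk}},\quad(\Pi g)_{jk}:=g_{kj},\quad g^\pm:=\tfrac12(g\pm\Pi g),\quad Rv:=(v|_{\Omega_j})_j,
\]
and $A(U,U'):=\sum_jA_j(u_j,u_j')$, $f(U'):=\sum_j\int_{\Omega_j}\mu^{-1}f\bar u'_j$. The exchange $\Pi$ is a unitary involution, and \eqref{osm} is the map $\Phi(g):=\Pi(2tU-g)$.

The coarse space $Y_0\subset Y$ has at most three basis functions per ordered pair. In both $Y_{jk}$ and $Y_{kj}$ we take the constant $1$ and the Riesz representers of the functionals $\nu_{jk}$ and $\nu_{kj}$. We may instead take $Y_0=\{0\}$, the \emph{one-level method}, provided that
\begin{equation}\label{nofloat}
\|v\|^2_{\Omega_j}\le C_0H^2\int_{\Omega_j}(|\nabla v|^2+\eta|v|^2)\qquad\text{for all $j$ and all }v\in V_j.
\end{equation}
All statements below cover both choices. The orthogonal projection $Q$ onto $Y_0$ commutes with $\Pi$. One step of the method maps $g\in Y_0^\perp$ to
\begin{equation}\label{twolevel}
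\Psi(g):=(I-Q)\Phi(g+g_0),\qquad\text{where $g_0\in Y_0$ solves}\quad g_0=Q\Phi(g+g_0).
\end{equation}
The equation for $g_0$ is a sparse system of size $O(J)$. Once the local responses to the coarse functions are stored, a step costs one solve per subdomain and one coarse solve.

\subsection{A convergence criterion}

Put $t_Q:=(I-Q)t$ and $X_0:=\{U\in X:Q(tU)^-=0\}$. Then $RV\subset X_0$, and $(t_QU)^-=(tU)^-$ on $X_0$. We will verify the following properties for a suitable $N\ge1$.
\begin{itemize}
\item[(H0)] $\Re A(U,U)\gtrsim\|U\|_X^2$ and $|A(U,U')|\lesssim\|U\|_X\|U'\|_X$ on $X_0$.
\item[(H1)] $\|t_QU\|_Y^2\lesssim N\|U\|_X^2$ on $X_0$.
\item[(H2)] For each $U\in X_0$ there is $v\in V$ such that $W:=U-Rv$ satisfies $\|W\|_X^2\lesssim N\|(tU)^-\|_Y^2$.
\end{itemize}

\begin{lemma}[Coarse correction as a constraint]
Under {\rm(H0)}, the coarse system in \eqref{twolevel} is solvable. For each of its solutions, the local solutions form the unique $U=U(g)\in X_0$ with
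\begin{equation}\label{constrained}
A(U,U')+(t_QU-g,t_QU')_Y=f(U')\qquad\text{for all }U'\in X_0,
\end{equation}
and $\Psi(g)=\Pi(2t_QU-g)$.
\end{lemma}
\begin{proof}
The coarse equation $g_0=\Pi(2QtU-g_0)$ is equivalent to $Q(tU)^-=0$ and $g_0^+=Q(tU)^+$. If it holds, then $U\in X_0$ and $(QtU-g_0,QtU')_Y=0$ for $U'\in X_0$. Hence \eqref{osm} implies \eqref{constrained}, which is uniquely solvable by (H0).

Conversely, let $U$ solve \eqref{constrained}. The left side minus the right side is a functional of $U'\in X$ that vanishes on the kernel of the finite rank map $U'\mapsto Q(tU')^-$. It therefore equals $(\lambda,tU')_Y$ for some $\lambda=\lambda^-\in Y_0$. Then $U$ solves the local problems with data $g+g_0$, where $g_0:=QtU+\lambda$, and $g_0$ solves the coarse equation.
\end{proof}

At cross points the data $g$ are redundant. We therefore work in
\[
Y_*:=\{g\in Y_0^\perp:\ g^-=(tU')^-\text{ for some }U'\in X_0\}.
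\]
This space is closed under (H2). It contains $0$, and it is invariant under $\Psi$ because $\Psi(g)^-=g^--2(tU)^-$. Let $T$ be the linear part of $\Psi$ on $Y_*$.

\begin{lemma}[Convergence criterion]\label{lem:abstract}
Assume {\rm(H0)--(H2)}.
\begin{itemize}
\item[\rm(a)] We have $\|T\|\le1$ and $\|(I-T)^{-1}\|\lesssim N$. The fixed point $g^*\in Y_*$ of $\Psi$ satisfies $\|g^*\|_Y\lesssim N\|f\|_\Omega$, and $\|U(g)-Ru\|_X\lesssim\|g-g^*\|_Y$.
\item[\rm(b)] There is $n_0\lesssim N$ such that, for $g\in Y_*$, the mean of $g,\Psi(g),\dots,\Psi^{n_0-1}(g)$ is at most half as far from $g^*$ as $g$ is. GMRES in $Y$ for $(I-T)g=\Psi(0)$, started from zero, gives
\begin{equation}\label{gmres}
\|U(g^n)-Ru\|_X\lesssim Ne^{-cn/N}\|f\|_\Omega.
\end{equation}
\item[\rm(c)] If $W$ in {\rm(H2)} also satisfies $\|t_QW\|_Y^2\lesssim N\|(tU)^-\|_Y^2$, then
\[
\|(1-\theta)I+\theta T\|\le1-c\,\theta(1-\theta)/N\qquad\text{for }0<\theta<1.
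\]
\end{itemize}
\end{lemma}
\begin{proof}
Norms and inner products without subscript are those of $Y$ in this proof. First let $f=0$, $g\in Y_*$, $U=U(g)$ and $r:=g-Tg$. Testing \eqref{constrained} with $U$ gives
\begin{equation}\label{energy}
\|Tg\|^2=\|2t_QU-g\|^2=\|g\|^2-4\Re A(U,U).
\end{equation}
Hence $\|T\|\le1$, and $\|U\|_X^2\lesssim\|g\|^2-\|Tg\|^2\le2\|g\|\|r\|$. Moreover $r^+=2(g-t_QU)^+$ and $r^-=2(t_QU)^-$, so $\|t_QU-g^+\|=\|r\|/2$. By (H1),
\[
\|g^+\|\lesssim\sqrt N\|U\|_X+\|r\|.
\]
By (H2) and the definition of $Y_*$, there is $W\in X_0$ with $(t_QW)^-=g^-$ and $\|W\|_X\lesssim\sqrt N\|g^-\|$. Testing \eqref{constrained} with $W$ gives
\[
\|g^-\|^2=(g^-,t_QW)=A(U,W)+(t_QU-g^+,t_QW)\lesssim\sqrt N\|U\|_X\|g^-\|+\|r\|\|t_QW\|.
\]
By (H1), $\|t_QW\|\lesssim N\|g^-\|$. Consequently
\begin{equation}\label{key}
\|g\|\lesssim\sqrt N\|U\|_X+N\|r\|\lesssim(N\|g\|\|r\|)^{1/2}+N\|r\|,
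\end{equation}
so $\|g\|\lesssim N\|r\|$. Thus $I-T$ is injective with closed range. A contraction and its adjoint have the same fixed vectors, so $I-T$ is onto.

Now let $f$ be arbitrary. At the fixed point, $(tU)^-=0$ and $t_QU=(g^*)^+$. By (H2), $U=Rv$ with $v\in V$. Testing \eqref{constrained} with $RV$ shows that $v=u$. The bound on $U(g)-Ru$ follows from \eqref{energy} applied to $g-g^*$. Testing \eqref{constrained} for $g=0$ with $U(0)$ gives $\|\Psi(0)\|=2\|t_QU(0)\|\lesssim\|f\|_\Omega$. This proves (a).

For (b), the polynomial $P(z):=(1+z+\dots+z^{n_0-1})/n_0$ satisfies $P(1)=1$ and
\[
\|P(T)\|=n_0^{-1}\|(I-T)^{-1}(I-T^{n_0})\|\lesssim N/n_0.
\]
Choose $n_0\lesssim N$ so that $\|P(T)\|\le\frac12$. This proves the statement on means. The powers of $P$ are admissible residual polynomials, so the $n$th GMRES residual is at most $2^{-\lfloor n/n_0\rfloor}\|\Psi(0)\|$. Now (a) gives \eqref{gmres}.

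Under the hypothesis of (c), the first inequality in \eqref{key} improves to $\|g\|^2\lesssim N(\|U\|_X^2+\|r\|^2)$. We conclude with (H0) and the identity
\[
\|(1-\theta)g+\theta Tg\|^2=\|g\|^2-4\theta\Re A(U,U)-\theta(1-\theta)\|r\|^2 .
\]
\end{proof}

\section{Optimized Robin transmission conditions}\label{sec:robin}

Properties (H1) and (H2) play the roles of the low and high frequency maxima in the Fourier analysis. The first deteriorates when $p$ grows and the second when $p$ decreases. We assume (A1)--(A3). Everything before Lemma~\ref{lem:robin} holds for general $\Lambda'$.

\subsection{Smoothing on thin sets}

Fix a smooth even function $\psi\ge0$ supported in the unit ball, with integral one, and put
\[
\psi_s(x):=s^{-d}\psi(x/s),\qquad K_s(x):=x\int_0^1\psi_s(x/\tau)\,\tau^{-d-1}\,d\tau .
\]
The vector kernel $K_s$ vanishes for $|x|>s$, and $|K_s(x)|\lesssim|x|^{1-d}$. Integrating $\nabla v$ along segments gives
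\begin{equation}\label{scalar}
v=\psi_s*v+K_s*\nabla v,\qquad K_s*F:=\sum_aK_s^a*F_a .
\end{equation}
For a vector field $F\in L^2(\R^d)$ let $(\curl F)_{ab}:=\partial_aF_b-\partial_bF_a$, and suppose $\curl F\in L^2(\R^d)$. We write $\partial_bF_a=\partial_aF_b-(\curl F)_{ab}$ in $\partial_b(K_s*F)$ and apply \eqref{scalar} to $F_b$ in the sense of distributions. This gives
\begin{equation}\label{homotopy}
F-\nabla(K_s*F)=\psi_s*F+K_s*\curl F,
\end{equation}
where the last term has components $\sum_aK_s^a*(\curl F)_{ab}$.

\begin{lemma}[Convolution on thin sets]\label{lem:conv}
Let $\delta\le s\le H$. If $v\in L^2(\R^d)$ vanishes outside $O$, then
\[
\|\psi_s*v\|^2\lesssim\frac\delta s\|v\|^2,\qquad\|K_s*v\|^2\lesssim\delta s\|v\|^2 .
\]
If {\rm(A4)} holds and $v$ vanishes outside $\Ox$, then
\[
\|\psi_s*v\|^2\lesssim\frac{\delta^2}{s^2}\|v\|^2,\qquad\|K_s*v\|^2\lesssim\delta^2L^2\|v\|^2 .
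\]
For arbitrary $v\in L^2(\R^d)$, the same bounds hold with the norms on the left taken over $O$ and $\Ox$, respectively. One may replace $\psi_s$ by $s^{-d}1_{B(0,2s)}$.
\end{lemma}
\begin{proof}
Let $(Z,\sigma)$ be $(O,1)$ or $(\Ox,2)$, let $v$ vanish outside $Z$, and let $\delta\le r\le2H$. By the Cauchy--Schwarz inequality,
\[
(1_{B(0,r)}*|v|)(x)^2\le|Z\cap B(x,r)|\,(1_{B(0,r)}*|v|^2)(x).
\]
Integration gives $\|r^{-d}1_{B(0,r)}*|v|\|\lesssim(\delta/r)^{\sigma/2}\|v\|$, which proves the bounds for $\psi_s$. Next,
\[
|K_s(x)|\lesssim|x|^{1-d}1_{B(0,\delta)}(x)+\sum_r r^{1-d}1_{B(0,r)}(x),
\]
where $r$ runs over the numbers $s,s/2,s/4,\dots$ that are at least $\delta$. The first term has integral $O(\delta)$. Hence $\|K_s*v\|\lesssim(\delta+\sum_rr(\delta/r)^{\sigma/2})\|v\|$. The factor is $O((\delta s)^{1/2})$ for $\sigma=1$ and $O(\delta L)$ for $\sigma=2$. The bounds for arbitrary $v$ follow by duality.
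\end{proof}

Together with \eqref{scalar} for $s=H$, this yields for $v\in H^1(\R^d)$
\begin{equation}\label{trace}
\|v\|_O^2\lesssim\delta H\big(\|\nabla v\|^2+H^{-2}\|v\|^2\big),\qquad
\|v\|_{\Ox}^2\lesssim\delta^2L^2\big(\|\nabla v\|^2+H^{-2}\|v\|^2\big),
\end{equation}
the second bound under (A4).

\subsection{Jumps and coercivity}

For a family $y=(y_{jk})$ of functions on the $O_{jk}$, put $\|y\|_O^2:=\sum_{j,k}\|y_{jk}\|^2_{O_{jk}}$. Define $\|\nabla y\|_O$ and $\|y\|_{\Ox}$ in the same way, and set
\[
\mathcal F(y):=\sum_{j\ne k}\chi_j\,y_{kj}\nabla\chi_k .
\]
Each term vanishes almost everywhere outside $O_{jk}$, so $\|\mathcal F(y)\|\lesssim\delta^{-1}\|y\|_O$.

For $U\in X$ we use from now on the notation
\[
w_{jk}:=u_j-u_k,\qquad \hat u:=\sum_k\chi_ku_k\in H_0^1(\Omega),\qquad F:=\mathcal F(w),
\]
and $\Lambda(w):=\sum_{j,k}\Lambda_{jk}(w_{jk},w_{jk})=4\|(tU)^-\|_Y^2$. Since $\sum_k\chi_k=1$, we have $F=\sum_ku_k\nabla\chi_k$ and
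\begin{equation}\label{Fid}
\nabla\hat u=\sum_k\chi_k\nabla u_k+F,\qquad
\curl F=\sum_{j\ne k}\chi_j\nabla w_{kj}\wedge\nabla\chi_k .
\end{equation}
These identities hold in all of $\R^d$ after extension by zero. Indeed, they follow from $\curl(v\nabla\chi)=\nabla v\wedge\nabla\chi$ when the $u_k$ are restrictions of functions in $H^1_0(\Omega)$, and then by density. In particular $\curl F$ vanishes outside $O$, and $\|\curl F\|\lesssim\delta^{-1}\|\nabla w\|_O$.

Almost everywhere, the jump of an inactive pair is a sum of boundedly many jumps of active pairs. Hence \eqref{equiv} and $p\delta\le1$ give
\begin{equation}\label{jump}
\|\nabla w\|_O^2+\frac p\delta\|w\|_O^2\lesssim\Lambda(w).
\end{equation}

Let $e_j:=\int_{\Omega_j}(|\nabla u_j|^2+\eta|u_j|^2)$ and $E(U):=\sum_je_j\lesssim\|U\|_X^2$. By (A2) there are constants $u_j^c$ and extensions $\tilde u_j$ of $u_j-u_j^c$ with
\begin{equation}\label{ext}
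\|\nabla\tilde u_j\|^2+H^{-2}\|\tilde u_j\|^2\lesssim e_j .
\end{equation}
For the one-level method we can and do take $u_j^c=0$. To see this, note that \eqref{nofloat} and (A2) give $H^{d-2}|u_j^c|^2\lesssim e_j$, so we may add to $\tilde u_j$ the product of $u_j^c$ with a cutoff at scale $H$. For both methods,
\begin{equation}\label{tQ}
\|t_QU\|_Y^2\le\sum_{j,k}\Lambda_{jk}(\tilde u_j,\tilde u_j),
\end{equation}
since a nontrivial $Y_0$ contains the constants. By \eqref{trace} and \eqref{equiv},
\begin{equation}\label{exttrace}
\|\tilde u_j\|_O^2\lesssim\delta He_j,\qquad(\nu_{jk}+\nu_{kj})(|\tilde u_j|^2)\lesssim He_j .
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
If $p\le H^{-2/3}\delta^{-1/3}$, then {\rm(H0)} holds.
\end{lemma}
\begin{proof}
Let $U\in X_0$. We first find, for each active pair $j<k$, a constant $\gamma_{jk}$ with
\begin{equation}\label{gamma}
\|u_j-\gamma_{jk}\|_{O_{jk}}^2\lesssim\delta He_j,\qquad\|u_k-\gamma_{jk}\|_{O_{jk}}^2\lesssim\delta He_k .
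\end{equation}
For the one-level method, take $\gamma_{jk}=0$ and use \eqref{exttrace}. Otherwise $U\in X_0$ implies $\nu_{jk}(w_{jk})=\nu_{kj}(w_{jk})=0$, and we take
\[
\gamma_{jk}:=\nu_{jk}(u_j)/\nu_{jk}(1)=\nu_{jk}(u_k)/\nu_{jk}(1).
\]
Then $u_j-\gamma_{jk}=\tilde u_j-\nu_{jk}(\tilde u_j)/\nu_{jk}(1)$, and likewise for $k$. Since $\nu_{jk}(1)\simeq|O_{jk}|/\delta$, \eqref{gamma} follows from \eqref{exttrace}.

Next we show $\|U\|_X^2\lesssim E(U)$. For the one-level method this follows from \eqref{nofloat}. Otherwise, \eqref{gamma} gives $\|w\|_O^2\lesssim\delta HE(U)$, and so $\|F\|^2\lesssim(H/\delta)E(U)$. The function $\psi_H*\hat u$ is supported in a slab of width three. The Friedrichs inequality, \eqref{scalar}, \eqref{Fid} and Lemma~\ref{lem:conv} give
\begin{align*}
\|\psi_H*\hat u\|^2&\lesssim\|\psi_H*\nabla\hat u\|^2\lesssim E(U)+\frac\delta H\|F\|^2\lesssim E(U),\\
\|\hat u-\psi_H*\hat u\|^2&=\|K_H*\nabla\hat u\|^2\lesssim H^2E(U)+\delta H\|F\|^2\lesssim E(U).
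\end{align*}
Since $u_j=\hat u+\sum_k\chi_kw_{jk}$ in $\Omega_j$, the claim follows.

The volume terms of $A$ are bounded on $X$, and their real part controls $E(U)$. The remaining part of $A(U,U')$ is
\[
p\sum_{j<k}D_{jk}(u_j\bar u'_j-u_k\bar u'_k).
\]
In each term we may subtract $\gamma_{jk}$ from $u_j$ and $u_k$, and the corresponding constant from $u_j'$ and $u_k'$. This changes nothing, because either the constants are zero or $D_{jk}$ annihilates the jumps of $U$ and $U'$. By \eqref{Dbound} and \eqref{gamma}, the modulus of the sum is at most a constant times
\[
p(\delta H)^{1/2}E(U)^{1/2}E(U')^{1/2}\le(\delta/H)^{1/6}E(U)^{1/2}E(U')^{1/2}.
\]
It is absorbed when $H/\delta$ is large.
\end{proof}

\subsection{Optimization for $J$ subdomains}

Gluing the $u_j$ into $\hat u$ costs the energy $\|F\|^2$, which may be of order $\delta^{-2}\|w\|_O^2$. This is the source of the factor $H/\delta$ in the classical theory. The next lemma shows that only the part of $F$ that is not a gradient has to be paid for.

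\begin{lemma}[Gluing]\label{lem:glue}
Let $U\in X$, $\delta\le s\le H$ and $\varphi\in H^1(\R^d)$, and put
\[
M:=\|F-\nabla\varphi\|^2+s^{-2}\|\varphi\|^2+\|\nabla w\|_O^2+s^{-2}\|w\|_O^2 .
\]
Then there is $v\in V$ with $\sum_j\big(\|\nabla(u_j-v)\|^2_{\Omega_j}+s^{-2}\|u_j-v\|_{\Omega_j}^2\big)\lesssim M$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be Stein's extension operator for the exterior $\R^d\setminus\overline\Omega$. It is bounded both in $L^2$ and in $H^1$, with norms depending only on the Lipschitz character \cite[Chapter VI]{Stein}. The function $\varphi_0:=\varphi-\mathcal E\varphi$ vanishes outside $\Omega$, so it belongs to $H_0^1(\Omega)$. Since $F=0$ outside $\Omega$ and $s\le1$,
\[
\|\nabla\mathcal E\varphi\|^2\lesssim\|F-\nabla\varphi\|^2+\|\varphi\|^2\le M,\qquad\|\mathcal E\varphi\|^2\lesssim s^2M .
\]
Put $v:=\hat u-\varphi_0$. In $\Omega_j$, by \eqref{Fid},
\[
u_j-v=\sum_k\chi_kw_{jk}+\varphi_0,\qquad\nabla(u_j-v)=\sum_k\chi_k\nabla w_{jk}-(F-\nabla\varphi_0).
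\]
This proves the lemma in the continuous case.

In the discrete case, replace $v$ by its Scott--Zhang interpolant $I_hv\in V$ \cite{ScottZhang}. The operator $I_h$ is a local projection onto $S$. For an element $\tau$ with patch $\tau^*$, it satisfies
\[
\|\nabla I_hz\|_\tau\lesssim\|\nabla z\|_{\tau^*},\qquad\|I_hz\|_\tau\lesssim\|z\|_{\tau^*}+\delta\|\nabla z\|_{\tau^*}.
\]
Choose $k$ with $\tau^*\subset\overline\Omega_k$. For each $j$ with $\tau\subset\overline\Omega_j$ we have $u_j-I_hv=w_{jk}+I_h(u_k-v)$ on $\tau$, where $w_{kk}=0$. Summing over $\tau$ and $j$ and using $\delta\le s$ completes the proof.
\end{proof}

\begin{lemma}[Low and high frequency bounds]\label{lem:robin}
Let $\Lambda'=0$ and $U\in X$. Then $\|t_QU\|_Y^2\lesssim pH\|U\|_X^2$, and there is $v\in V$ such that $W=U-Rv$ satisfies
\[
\|W\|_X^2+\|tW\|_Y^2\lesssim(p\delta)^{-1/2}\Lambda(w).
\]
\end{lemma}
\begin{proof}
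The first bound follows from \eqref{ext}--\eqref{exttrace} and $pH\ge1$. For the second, let $s:=(\delta/p)^{1/2}\in[\delta,H]$ and $\varphi:=K_s*F$. By \eqref{homotopy} and Lemma~\ref{lem:conv},
\[
\|F-\nabla\varphi\|^2+s^{-2}\|\varphi\|^2\lesssim\frac\delta s\|F\|^2+\delta s\|\curl F\|^2\lesssim\frac s\delta\big(s^{-2}\|w\|_O^2+\|\nabla w\|_O^2\big).
\]
By \eqref{jump}, Lemma~\ref{lem:glue} applies with $M\lesssim(s/\delta)\Lambda(w)=(p\delta)^{-1/2}\Lambda(w)$. Its left side controls $\|W\|_X^2$. It also controls $\|tW\|_Y^2$, by \eqref{equiv} and $s^{-2}=p/\delta$.
\end{proof}

The two bounds are equal when $pH=(p\delta)^{-1/2}$. For this $p$, Lemmas~\ref{lem:coercive} and~\ref{lem:robin} verify all hypotheses of Lemma~\ref{lem:abstract} with $N=(H/\delta)^{1/3}$. We have proved the following result.

\begin{theorem}[Robin Optimization on General Decompositions]\label{thm:robin}
Assume {\rm(A1)--(A3)}, and let $\Lambda'=0$ and $p=H^{-2/3}\delta^{-1/3}$. For $0<\theta<1$, the iteration $g^{n+1}=(1-\theta)g^n+\theta\Psi(g^n)$ is a contraction on $Y_*$ with factor at most
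\[
\rho=1-c\,\theta(1-\theta)\Big(\frac\delta H\Big)^{1/3}.
\]
Starting from $g^0=0$, the subdomain solutions satisfy
\[
\Big(\sum_j\|u_j^n-u\|^2_{H^1(\Omega_j)}\Big)^{1/2}\lesssim\Big(\frac H\delta\Big)^{1/3}\rho^n\|f\|_\Omega .
\]
The constants do not depend on $J$, $H$, $\delta$ or the mesh size.
\end{theorem}

The exponent cannot be improved in this generality. Consider the Laplace equation on two equal strips. By Remark~\ref{rem:classical}, the one-level method is the classical one. On each Fourier mode of the Robin data it has two eigenvalues $\pm\beta$, and for every $p$ some mode has $1-|\beta|=O(\delta^{1/3})$ \cite{Gander,DGK}. After relaxation, this mode still has the eigenvalue $1-\theta(1-|\beta|)$.

\subsection{Scalability}\label{sec:scal}

Suppose first that $\Omega$ is fixed and the subdomains shrink with $H/\delta$ fixed. With the coarse space, the convergence factor then stays bounded away from one. The classical two-level additive Schwarz method has condition number $O(H/\delta)$ \cite{DryjaWidlund}, and this is sharp \cite{Brenner}. The resulting bound for conjugate gradients is $O((H/\delta)^{1/2})$ steps per digit. Theorem~\ref{thm:robin} gives $O((H/\delta)^{1/3})$ steps without Krylov acceleration.

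Suppose next that $H$ is fixed and the domain grows with $J$. Condition \eqref{nofloat} holds uniformly if $\eta$ has a positive lower bound, and for strips of fixed height with Dirichlet conditions at the top and bottom. No coarse space is then needed. The width of $\Omega$ entered only in the two-level part of Lemma~\ref{lem:coercive}, so for $\eta\ge\eta_0>0$ the domain may grow in all directions. This carries the one-level scalability of \cite{DGK} over to decompositions with cross points.

\section{Optimized higher order transmission conditions}\label{sec:high}

We now assume (A1)--(A4). For an integer $m\ge0$, let
\begin{equation}\label{param}
\kappa:=\Big(\frac H\delta\Big)^{1/(4m+3)},\qquad p:=\frac\kappa H,\qquad\ell_q:=\delta\kappa^{4q-1},\quad q=0,\dots,m+1,
\end{equation}
so that $\ell_0=\delta/\kappa$ and $\ell_{m+1}=H$. We define $\Lambda'_{jk}$ by
\begin{equation}\label{aux}
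\begin{aligned}
\Lambda'_{jk}(v,v)&:=\sum_{q=1}^m\ \min_{z\in S_{jk}}M_{jk}^q(v,z),\\
M_{jk}^q(v,z)&:=\frac\kappa\delta\Big(\frac1{\ell_q}\|v-z\|^2_{O_{jk}}+\ell_q\|\nabla z\|^2_{O_{jk}}\Big)+\frac1{\delta^2}\|z\|^2_{O_{jk}\cap\Ox}.
\end{aligned}
\end{equation}
The minimizers are unique and depend linearly on $v$, so this is a Hermitian form. In an implementation they are kept as unknowns. The local problem in \eqref{osm} is then one sparse system, for $u_j$ and for $m$ fields on each of its overlaps.

The choice \eqref{param} is motivated by a flat overlap without junctions, with $\alpha=I$ and $\eta=0$. On functions of tangential frequency $\xi$ that are constant across the overlap, $\Lambda_{jk}$ has the symbol
\[
p+\frac\delta2\xi^2+\kappa\sum_{q=1}^m\frac{\ell_q\xi^2}{1+\ell_q^2\xi^2}.
\]
Its ratio to $\xi$ oscillates between about $\kappa$ and $1/\kappa$ for $1/H\le\xi\le1/\delta$. We do not use this observation in the proofs.

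The last term in \eqref{aux} is there for the cross points. The true jumps satisfy $w_{jk}+w_{kl}+w_{lj}=0$ where three subdomains meet. Their auxiliary fields are computed pair by pair and do not satisfy this relation. The last term controls the defect, at a cost that is only logarithmic. Put
\begin{equation}\label{Nm}
N_m:=(m+1)(\kappa+L^2).
\end{equation}
The constants in this section do not depend on $m$.

\begin{lemma}[Upper bound for the transmission form]\label{lem:highH1}
Property {\rm(H1)} holds with $N=N_m$.
\end{lemma}
\begin{proof}
We use \eqref{tQ}. As in Lemma~\ref{lem:robin}, the Robin part of $\Lambda_{jk}(\tilde u_j,\tilde u_j)$ is $O(pHe_j)=O(\kappa e_j)$. For $1\le q\le m$ write $\ell=\ell_q\in[\delta,H]$, and take $z:=\psi_\ell*\tilde u_j$. By \eqref{scalar}, Lemma~\ref{lem:conv}, \eqref{trace} and \eqref{ext},
\begin{equation}\label{zbounds}
\|\tilde u_j-z\|_O^2\lesssim\delta\ell\,e_j,\qquad\|\nabla z\|_O^2\lesssim\frac\delta\ell\,e_j,\qquad\|z\|_{\Ox}^2\lesssim\delta^2L^2e_j .
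\end{equation}
In the discrete case, replace $z$ by its nodal interpolant $z_h$. For $x$ in an element $\tau$,
\[
|\nabla z_h(x)|+\delta^{-1}|z(x)-z_h(x)|\lesssim\max_\tau|\nabla z|\lesssim\ell^{-d}\big(1_{B(0,2\ell)}*|\nabla\tilde u_j|\big)(x).
\]
By Lemma~\ref{lem:conv}, the squared norm of the right side over $O$ is $O(\delta e_j/\ell)$. So \eqref{zbounds} also holds for $z_h$. In both cases the minimum of $M^q_{jk}(\tilde u_j,\cdot)$ is $O((\kappa+L^2)e_j)$. Summing over $q$, $j$ and $k$ gives the result.
\end{proof}

\begin{lemma}[Multiscale gluing]\label{lem:highH2}
Property {\rm(H2)} holds with $N=N_m$.
\end{lemma}
\begin{proof}
We split $F$ into $m+1$ pieces and apply \eqref{homotopy} to each piece at its own scale.

\emph{Step 1: the auxiliary fields.} For $1\le q\le m$, let $z^q_{jk}$ minimize $M_{jk}^q(w_{jk},\cdot)$, and put $\Lambda_q:=\sum_{j,k}M_{jk}^q(w_{jk},z_{jk}^q)$. Set also $z^0:=w$, $z^{m+1}:=0$ and $\Lambda_0:=\Lambda_{m+1}:=\Lambda(w)$. Then $\sum_{q=0}^{m+1}\Lambda_q\le3\Lambda(w)$, and
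\begin{equation}\label{zq}
\|w-z^q\|_O^2\lesssim\frac{\delta\ell_q}\kappa\Lambda_q,\qquad\|\nabla z^q\|_O^2\lesssim\frac\delta{\kappa\ell_q}\Lambda_q,\qquad 0\le q\le m+1 .
\end{equation}
For $1\le q\le m$ this is read off from \eqref{aux}, which also gives $\|z^q\|^2_{\Ox}\le\delta^2\Lambda_q$. For $q=0$ and $q=m+1$ it follows from \eqref{jump} and the values of $\ell_0$, $\ell_{m+1}$ and $p$.

\emph{Step 2: the vector fields.} Let $\zeta(x):=\min\{1,\operatorname{dist}(x,\R^d\setminus\Omega)/\delta\}$ and
\[
F_0:=F,\qquad F_q:=\zeta\mathcal F(z^q)\quad(1\le q\le m),\qquad F_{m+1}:=0.
\]
For $1\le q\le m$ we have $F_q-F=\mathcal F(z^q-w)-(1-\zeta)\mathcal F(z^q)$. The last term vanishes outside $\Ox$, so its squared norm is $O(\delta^{-2}\|z^q\|_{\Ox}^2)=O(\Lambda_q)$. Since $\ell_q\ge\kappa\delta$ for $q\ge1$, \eqref{zq} gives
\begin{equation}\label{Fq}
\|F_q-F\|^2\lesssim\frac{\ell_q}{\kappa\delta}\Lambda_q,\qquad0\le q\le m+1,
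\end{equation}
including the two end cases.

For $1\le q\le m$ we have, in all of $\R^d$, $\curl F_q=C_q+C_q^\times$ with
\[
C_q:=\zeta\sum_{j\neq k}\chi_j\nabla z^q_{kj}\wedge\nabla\chi_k,\qquad
C_q^\times:=\zeta\sum_{j\ne k}z^q_{kj}\nabla\chi_j\wedge\nabla\chi_k+\nabla\zeta\wedge\mathcal F(z^q).
\]
This follows by density as for \eqref{Fid}, because multiplication by $\zeta$ maps $H^1(\Omega)$ into $H_0^1(\Omega)$. On the set where only $\Omega_j$ and $\Omega_k$ overlap, $\chi_j+\chi_k=1$, so $\nabla\chi_j\wedge\nabla\chi_k=0$ almost everywhere. Also $\nabla\zeta=0$ almost everywhere in $O\setminus\Ox$. Hence $C_q^\times$ vanishes outside $\Ox$, while $C_q$ vanishes outside $O$. Put $C_0^\times=C_{m+1}^\times=C_{m+1}=0$, and let the term $C_q$ for $q=0$ be $\curl F$. Step~1 and \eqref{Fid} then give
\begin{equation}\label{Cq}
\|C_q\|^2\lesssim\frac{\Lambda_q}{\kappa\delta\ell_q},\qquad\|C_q^\times\|^2\lesssim\frac{\Lambda_q}{\delta^2},\qquad0\le q\le m+1 .
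\end{equation}

\emph{Step 3: smoothing.} For $0\le q\le m$ put
\[
P_q:=F_q-F_{q+1},\qquad s_q:=\kappa^2\ell_q=\kappa^{-2}\ell_{q+1}\in[\delta,H],\qquad\varphi_q:=K_{s_q}*P_q,
\]
and $\bar\Lambda_q:=\Lambda_q+\Lambda_{q+1}$. The field $P_q$ vanishes outside $O$, and by \eqref{Fq} and \eqref{Cq},
\[
\|P_q\|^2\lesssim\frac{\kappa s_q}\delta\bar\Lambda_q,\qquad\|C_q-C_{q+1}\|^2\lesssim\frac\kappa{\delta s_q}\bar\Lambda_q,\qquad\|C^\times_q-C^\times_{q+1}\|^2\lesssim\frac{\bar\Lambda_q}{\delta^2}.
\]
Formula \eqref{homotopy} and Lemma~\ref{lem:conv} now give
\begin{align*}
\|P_q-\nabla\varphi_q\|^2+s_q^{-2}\|\varphi_q\|^2
&\lesssim\frac\delta{s_q}\|P_q\|^2+\delta s_q\|C_q-C_{q+1}\|^2+\delta^2L^2\|C_q^\times-C_{q+1}^\times\|^2\\
&\lesssim(\kappa+L^2)\bar\Lambda_q .
\end{align*}
We have $\sum_qP_q=F$ and $\sum_q\bar\Lambda_q\lesssim\Lambda(w)$. For $\varphi:=\sum_q\varphi_q$, the Cauchy--Schwarz inequality therefore yields
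\[
\|F-\nabla\varphi\|^2+H^{-2}\|\varphi\|^2\lesssim N_m\Lambda(w).
\]
By \eqref{jump}, also $\|\nabla w\|_O^2+H^{-2}\|w\|_O^2\lesssim\Lambda(w)$. Lemma~\ref{lem:glue} with $s=H\le1$ completes the proof.
\end{proof}

Since $\kappa\le(H/\delta)^{1/3}$, Lemma~\ref{lem:coercive} applies. Combining it with Lemmas~\ref{lem:highH1}, \ref{lem:highH2} and~\ref{lem:abstract}, we arrive at our main result.

\begin{theorem}[Higher Order Optimization on General Decompositions]\label{thm:high}
Assume {\rm(A1)--(A4)}, let $m\ge0$, and use the transmission conditions \eqref{param}--\eqref{aux}. Then $\|T\|\le1$ and $\|(I-T)^{-1}\|\lesssim N_m$, where
\[
N_m=(m+1)\Big(\Big(\frac H\delta\Big)^{1/(4m+3)}+\log^2\frac H\delta\Big).
\]
The Schwarz iteration $g\mapsto\Psi(g)$, started from zero and restarted from the mean of its iterates after cycles of a suitable length $O(N_m)$, halves the error $\|g-g^*\|_Y$ in every cycle. With GMRES,
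\[
\Big(\sum_j\|u_j^n-u\|^2_{H^1(\Omega_j)}\Big)^{1/2}\lesssim N_m\,e^{-cn/N_m}\|f\|_\Omega .
\]
The constants do not depend on $m$, $J$, $H$, $\delta$ or the mesh size. In particular, $N_m=O((H/\delta)^{1/(4m+3)})$ for fixed $m$, and $N_m\lesssim\log^3(H/\delta)$ for $m=\lceil\log(H/\delta)\rceil$.
\end{theorem}

The last assertion holds because $\kappa\le e^{1/4}$ for that choice of $m$. One auxiliary field gives the exponent $\frac17$, and two give $\frac1{11}$. These are smaller than the exponents $\frac15$ and $\frac19$ obtained in \cite{DGK} on strips with Ventcell conditions, at the price of the additional unknowns on the overlaps. The scalability statements of Subsection~\ref{sec:scal} hold for every $m$.

\section{Conclusions}

We have shown that overlapping optimized Schwarz methods can achieve the Robin exponent $\frac13$, and arbitrarily small exponents with higher order conditions, on irregular decompositions with cross points. The bounds hold for rough coefficients and finite elements, and a coarse space with a bounded number of functions per subdomain makes them independent of the number of subdomains. The two main steps were to write the overlapping problems as an isometric exchange across a thick interface, and to measure the jumps by the distance of one vector field from the gradients.

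Our constants are not in closed form and depend on the contrast of $\alpha$. We have not proved that the exponents for $m\ge1$ are optimal, and we have not tested the methods numerically. The ORAS exchange at cross points, boundary Ventcell conditions and two-sided conditions are not covered by our analysis.

\end{document}
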